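\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}{1.2ex \@plus .2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Int}{Int}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}
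\newcommand{\bc}{\mathbf{c}}
\newcommand{\Enest}{E^{\rm nest}}

\begin{document}

\title{A short proof of the two-point formulas for CLE$_4$ gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aru and Lupu computed the renormalised probability that two points lie on a common gasket of nested CLE$_4$, and the renormalised probability that both lie on the outermost gasket. We give short proofs of the two formulas.

For the first, we run a Markovian exploration that confines the two points to disjoint discs, and then compare the connection event with the characteristic function of the Gaussian free field. The second needs in addition one martingale of radial SLE$_4(-2)$. No loop soups, lattice approximations, determinants or elliptic integrals are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The conformal loop ensemble CLE$_4$ \cite{She,SW} is made of level lines of the Gaussian free field (GFF) \cite{SS,ASW}. Its connection probabilities should therefore be correlation functions of a conformal field theory of central charge one. Aru and Lupu \cite{AL} confirmed this for two points in a simply connected domain.

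Their argument goes through twist fields of the Brownian loop soup. They evaluate these using spectral zeta functions and an elliptic double cover, and relate them to clusters by a limit from metric graphs. They then pass to Euclidean discs using the SLE$_4$ loop measure, and finally sum over boundary values with the help of arm estimates. The aim of this paper is to obtain the two gasket formulas without any of these steps.

\medskip

Let $D\subsetneq\C$ be simply connected, and consider nested CLE$_4$ in $D$. The outermost loops have generation $1$. Let $\Omega$ be either $D$, in which case we put $k=0$, or the interior of a loop of generation $k$. The \emph{gasket of $\Omega$} is $\overline\Omega$ minus the interiors of the loops of generation $k+1$. We call it a $(k+1)$-th gasket, so the outermost gasket is the first one.

Fix $z_1\neq z_2$ in $D$, and let $B_j=\D(z_j,\eps_j)$ be the open disc of radius $\eps_j$ around $z_j$. Let $\Enest$ be the event that some gasket meets both $B_1$ and $B_2$. The events $E^{\rm odd}$, $E^{\rm even}$ and $E^{\rm simp}$ require in addition that this gasket be odd, even or outermost. With $\CR$ the conformal radius and $G_D(x,y)\sim\frac1{2\pi}\log|x-y|^{-1}$ the Dirichlet Green's function, put
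\[
\cR=\CR(z_1,D)^{-1/8}\CR(z_2,D)^{-1/8},\qquad G=G_D(z_1,z_2).
\]
Let $\Phi$ be the GFF with covariance $G_D$. The main theorem of \cite{AL} is the following. We include its refinement by parity.

\begin{theorem}[Nested gaskets; {\cite[Theorem 1.1]{AL}}]\label{thm:nest}
There is an absolute constant $\bc\in(0,\infty)$ such that
\[
\lim_{\max(\eps_1,\eps_2)\to0}(\eps_1\eps_2)^{-1/8}\,\P(\Enest)
=\bc^2\,\cR\,e^{\pi G/2}
=\bc^2\Big\langle :\!e^{i\sqrt{\pi/2}\,\Phi(z_1)}\!:\ :\!e^{-i\sqrt{\pi/2}\,\Phi(z_2)}\!:\Big\rangle .
\]
For $E^{\rm odd}$ and $E^{\rm even}$ the limits are $\bc^2\cR\cosh(\pi G/2)$ and $\bc^2\cR\sinh(\pi G/2)$.
\end{theorem}

The bracket is the two-point function of imaginary chaos. It is the limit of $\eps^{-1/4}\E[e^{i\sqrt{\pi/2}(\Phi_\eps(z_1)-\Phi_\eps(z_2))}]$, where $\Phi_\eps$ denotes the circle average.

The second formula involves $\theta_2(q)=\sum_{n\in\Z}q^{(n+1/2)^2}$ and $\theta_3(q)=\sum_{n\in\Z}q^{n^2}$.

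\begin{theorem}[The outermost gasket; {\cite[Theorem 1.2]{AL}}]\label{thm:simp}
Let $q\in(0,1)$ be the nome for which $\theta_3(q^{1/2})/\theta_2(q^{1/2})=e^{\pi G}$. With the same constant $\bc$,
\[
\lim_{\max(\eps_1,\eps_2)\to0}(\eps_1\eps_2)^{-1/8}\,\P(E^{\rm simp})
=\bc^2\,\cR\,\cosh(\pi G)^{1/4}
=\bc^2\,\cR\,\sqrt{\frac{\theta_3(q^{1/4})}{\theta_2(q^{1/4})}} .
\]
\end{theorem}

No relation between $\eps_1$ and $\eps_2$ is assumed. The constant $\bc$ is that of the one-point function, see Lemma~\ref{lem:one}.\footnote{The two theorems of \cite{AL} assert only that the constants are absolute. The numerical prefactors worked out in \cite[Section 5]{AL} differ from ours. The value $\bc^2$ is the one for which the two-point functions factorise into one-point functions as $G\to0$.}

\medskip

The idea behind Theorem~\ref{thm:nest} is as follows. A gasket meets both discs exactly when no loop separates them. The characteristic function of the GFF is the expectation of a product of cosines over the loops. We choose the test function so that a separating loop has weight $\cos(\pi/2)=0$. The indicator and the product then differ only through loops that cross one of the discs, and each disc should account for a constant factor.

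To prove this we need to isolate the two points in a Markovian way, with control on the conformal radii. The key observation is that \emph{two} successive steps of the two-valued set $A_{-\lambda,\lambda}$ always produce a compactly contained domain. Indeed, the shape of this domain does not depend on the two labels, and when they agree it is bounded by a CLE$_4$ loop. The Schwarz lemma then gives the required control in a few lines. The same double step yields the Euclidean one-point function, by a classical renewal theorem.

\medskip

Several ingredients come from earlier work. The cosine product is the continuum form of the Baxter--Kelland--Wu correspondence \cite{BKW}. The closest use of it that we know is by Chen, Duminil-Copin, He, Jacopin, Krachun, Manolescu and Xia \cite{CDH}. For the random-cluster model with cluster weight $4$ on $\Z^2$, they cancel separating loops in the same way, factor out the small loops, and obtain the two-point function $|x|^{-1/4}$. Their analysis rests on lattice crossing and mixing estimates. Imaginary chaos was applied to two-valued sets in \cite{SSV}.

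Factorising the probability given an explored set appears in \cite[Section 4]{AL}. Iterating $A_{-\lambda,\lambda}$ until a stopping time with superexponential tails appears in an auxiliary estimate in \cite[Section 5.1]{AL}. Our martingale for Theorem~\ref{thm:simp} is the level-line martingale of \cite{SS}, with the Poisson kernel replaced by its antisymmetric version on a double cover. The same kernel is known to give martingales for ordinary radial SLE$_4$, and the relevance of antisymmetric fields to such connection events comes from \cite{Lup,AL}. For general CLE$_\kappa$, disc two-point functions are derived in \cite{JSW} from a spectral resolution that is used formally there.

We do not reprove the other results of \cite{AL}, which concern twist fields, the $m$-th gasket, and the ensembles attached to the Ising and Ashkin--Teller models. No result of \cite{AL} is used below.

Section~\ref{sec:prelim} lists what we quote and proves five short lemmas. Section~\ref{sec:nest} proves Theorem~\ref{thm:nest}. Section~\ref{sec:simp} is needed only for Theorem~\ref{thm:simp}.

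\section{Background and auxiliary results}\label{sec:prelim}

\subsection{Standard objects and quoted results}

\paragraph{Conformal maps.}
Let $\phi:\D\to\Omega$ be conformal and onto, with $\phi(0)=z$, and let $R=|\phi'(0)|=\CR(z,\Omega)$. Koebe's theorems give $d(z,\partial\Omega)\le R\le4\,d(z,\partial\Omega)$ and
\[
\frac{R|x|}{(1+|x|)^2}\le|\phi(x)-z|\le\frac{R|x|}{(1-|x|)^2}.
\]
Taking reciprocals, we see that every compact set $L\subset\D\setminus\{0\}$ satisfies
\begin{equation}\label{eq:koebe}
\Big|\frac{R}{d(z,\phi(L))}-\frac1{d(0,L)}\Big|\le3 .
\end{equation}

\paragraph{Exit times.}
The exit time $T_a$ of a standard Brownian motion from $(-a,a)$ has a density, and $\E[e^{sT_a}]=1/\cos(a\sqrt{2s})$ for $0\le s<\pi^2/(8a^2)$. Also $\P(T_\pi>t)\sim\frac4\pi e^{-t/8}$ as $t\to\infty$.

\paragraph{Two-valued sets and nested CLE$_4$.}
Put $2\lambda=\sqrt{\pi/2}$. We use the following facts from \cite[Sections 1.2, 4 and 6]{ASW}; see also \cite{AS,SSW}.
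\begin{enumerate}
\item[(F1)] For $a\in\{\lambda,2\lambda\}$ there is a unique bounded-type thin local set $A_{-a,a}$ of $\Phi$ whose complementary components carry labels $\pm a$. It is a conformally invariant function of $\Phi$. Given the set and the labels, the field minus the labels consists of independent GFFs in the components, which are simply connected. A fixed point $z$ lies almost surely in some component $O$, and $\log(\CR(z,D)/\CR(z,O))$ has the law of $T_{\pi a/(2\lambda)}$.
\item[(F2)] The set $A_{-2\lambda,2\lambda}$ is obtained by iterating $A_{-\lambda,\lambda}$ in each component until the sum of the labels reaches $\pm2\lambda$. It is a CLE$_4$ gasket. In particular, its loops do not touch the boundary.
\item[(F3)] Iterating $A_{-2\lambda,2\lambda}$ gives a nested CLE$_4$, denoted by $\Gamma$. Given $\Gamma$, the labels $s_\ell$ of the loops are independent and uniform on $\{\pm2\lambda\}$. For $f\in C_c^\infty(D)$ we have $(\Phi,f)=\sum_{\ell\in\Gamma}s_\ell\int_{\Int\ell}f$, where the sum over generations converges in $L^2$.
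\end{enumerate}
Here $\Int\ell$ is the open interior of $\ell$. A loop \emph{surrounds} a set if its interior contains that set. We write $\ell(z)$ for the outermost loop around $z$, and $\CR(z,\ell)$ for $\CR(z,\Int\ell)$. By (F1),
\begin{equation}\label{eq:ssw}
\CR(z,\ell(z))\overset{\rm law}{=}\CR(z,D)\,e^{-T_\pi}.
\end{equation}

\paragraph{The implicit renewal theorem.}
The following consequence of the key renewal theorem is due to Goldie \cite[Theorem 2.3]{Gol}. Let $s>0$ and let $\Lambda\ge0$ be a random variable with $\E[\Lambda^s]=1$ and $\E[\Lambda^s\log^+\Lambda]<\infty$. Assume that the law of $\log\Lambda$ given $\Lambda>0$ is non-arithmetic. Let $Y\ge0$ be a random variable, and let $Y'$ be a copy of $Y$ independent of $\Lambda$. If
\[
\int_0^\infty|\P(Y>t)-\P(\Lambda Y'>t)|\,t^{s-1}dt<\infty,
\]
then $t^s\,\P(Y>t)$ has a finite limit as $t\to\infty$. By Fubini's theorem, the integral is at most $s^{-1}\E|Y^s-(\Lambda Y')^s|$ in any coupling.

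\subsection{An exploration by rounds}

A \emph{round} in a domain consists of sampling $A_{-\lambda,\lambda}$, and then sampling $A_{-\lambda,\lambda}$ once more in every complementary component. We call the resulting components \emph{cells}. The \emph{increment} of a cell is the sum of its two labels, so it lies in $\{-2\lambda,0,2\lambda\}$.

Starting from $D$, we repeat this in every cell. Let $U_n(z)$ be the cell containing $z$ after $n$ rounds, and let $\cF_n$ be generated by the cells and increments of the first $n$ rounds. Any two cells are nested or disjoint.

By (F2) and (F3), \emph{the loops of $\Gamma$ are exactly the boundaries of the cells with non-zero increment}. Hence, given $\cF_n$, the loops produced by later rounds form independent nested CLE$_4$'s in the cells of round $n$. The same holds at a finite stopping time.

\begin{lemma}[One round]\label{lem:round}
Let $D=\D$, let $U=U_1(0)$ and let $H$ be its increment. Then $U$ is independent of $H$, $\P(H=0)=1/2$, and $\overline U\subset\D$ almost surely. Moreover, $\log\CR(0,U)$ has a density, and
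\begin{equation}\label{eq:moment}
\E[\CR(0,U)^{-s}]=\cos\big(\tfrac\pi2\sqrt{2s}\big)^{-2},\qquad0\le s<1/2 .
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness, replacing $\Phi$ by $-\Phi$ leaves $A_{-\lambda,\lambda}$ unchanged and reverses its labels. So the label of the component containing $0$ is uniform and independent of that component. Applying this at both steps shows that $U$ and its two labels are mutually independent. This gives the first two claims.

On $\{H\ne0\}$ the boundary of $U$ is a CLE$_4$ loop, so $\overline U\subset\D$. By independence, this inclusion holds almost surely. Finally, $-\log\CR(0,U)$ is a sum of two independent copies of $T_{\pi/2}$, by (F1).
\end{proof}

\begin{lemma}[The cells shrink fast]\label{lem:shrink}
For $z\in D$ and any $r,\gamma>0$, we have $\P(U_n(z)\not\subset\D(z,r))=O(\gamma^n)$.
\end{lemma}

\begin{proof}
Let $\phi_n:\D\to U_n(z)$ be the conformal map with $\phi_n(0)=z$ and $\phi_n'(0)>0$, where $U_0(z)=D$. The maps $\psi_n=\phi_{n-1}^{-1}\circ\phi_n$ are independent, and each sends $\D$ onto a copy of $U$. So the numbers $\sigma_n=\sup|\psi_n|$ are i.i.d., and smaller than $1$ by Lemma~\ref{lem:round}.

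The Schwarz lemma gives $|\psi_n(x)|\le\sigma_n|x|$, and hence $U_n(z)\subset\phi_0(\sigma_1\cdots\sigma_n\D)$. Choose $\delta\in(0,1)$ with $\phi_0(\delta\D)\subset\D(z,r)$. For every $p>0$, the probability in question is at most
\[
\P(\sigma_1\cdots\sigma_n>\delta)\le\delta^{-p}\,\E[\sigma_1^p]^n .
\]
It remains to note that $\E[\sigma_1^p]\to0$ as $p\to\infty$.
\end{proof}

\subsection{The one-point function}

\begin{lemma}\label{lem:one}
There are absolute constants $\bc,C\in(0,\infty)$ with the following property. For $z\in D$, let $p(\eps)$ be the probability that no loop surrounds $\D(z,\eps)$. Then
\[
p(\eps)\le C\Big(\frac{\eps}{\CR(z,D)}\Big)^{1/8}\ \text{for all }\eps>0,\qquad
p(\eps)\sim\bc\Big(\frac{\eps}{\CR(z,D)}\Big)^{1/8}\ \text{as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
We have $p(\eps)=\P(d(z,\ell(z))<\eps)$. This lies between $\P(\CR(z,\ell(z))<\eps)$ and $\P(\CR(z,\ell(z))<4\eps)$. So \eqref{eq:ssw} gives the upper bound, and shows that $\bc\ge4/\pi$ if the limit exists. By \eqref{eq:koebe} and conformal invariance, it is enough to prove that $t^{1/8}\P(Y>t)$ converges, where $D=\D$ and $Y=1/d(0,\ell(0))$.

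Perform one round and put $R=\CR(0,U)$. Pull the later loops in $U$ back to $\D$ by the normalised conformal map. They form a nested CLE$_4$ independent of $(U,H)$. Let $Y'$ be the analogue of $Y$ for this ensemble.

If $H=0$, then $\ell(0)$ is the outermost loop around $0$ inside $U$, and \eqref{eq:koebe} gives $|RY-Y'|\le3$. If $H\neq0$, then $\ell(0)=\partial U$ and $RY\le4$. With $\Lambda=\1_{\{H=0\}}/R$, in both cases
\[
|Y-\Lambda Y'|\le4/R,\qquad\text{so that}\qquad\E\big|Y^{1/8}-(\Lambda Y')^{1/8}\big|\le\E[(4/R)^{1/8}]<\infty .
\]
By Lemma~\ref{lem:round}, $\E[\Lambda^{1/8}]=\frac12\cos(\pi/4)^{-2}=1$ and $\E[\Lambda^{1/4}]<\infty$, and $\log\Lambda$ has a density given $\Lambda>0$. The implicit renewal theorem applies with $s=1/8$.
\end{proof}

\subsection{Separating loops and cosine weights}

From now on, $B_1$ and $B_2$ are disjoint and contained in $D$. A loop \emph{separates} them if its interior contains one disc and is disjoint from the other.

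\begin{lemma}\label{lem:topo}
Almost surely, $\Enest$ holds if and only if no loop separates $B_1$ and $B_2$.
\end{lemma}

\begin{proof}
For any loop $\ell$, each gasket is either contained in $\overline{\Int\ell}$ or disjoint from $\Int\ell$. So if $\ell$ separates the two open discs, each gasket misses one of them.

Conversely, suppose that no loop separates. Among $D$ and the interiors of the loops, choose a domain $\Omega$ of maximal generation that contains at least one of the discs. It exists by Lemma~\ref{lem:shrink}. Since no loop separates, $\Omega$ meets both discs. If the gasket of $\Omega$ missed $B_j$, then the connected set $B_j$ would lie in the interior of a single loop of the next generation. This contradicts maximality.
\end{proof}

For $f\in C_c^\infty(D)$, define
\[
W(f)=\prod_{\ell\in\Gamma}\cos\Big(\frac\pi2\int_{\Int\ell}f\Big).
\]
By (F3), the sum $\sum_\ell(\int_{\Int\ell}f)^2$ has finite mean, so the product converges absolutely. Since $2\lambda\sqrt{\pi/2}=\pi/2$, (F3) also gives $W(f)=\E[e^{i\sqrt{\pi/2}(\Phi,f)}\mid\Gamma]$.

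Fix a smooth radial probability density $\rho$ with compact support in $\D$. Let $\rho_j$ be its translate to $z_j$, rescaled by $\eps_j$.

\begin{lemma}\label{lem:cos}
There is a constant $\bb>0$, depending only on $\rho$, such that
\[
\E[W(\rho_j)]=\bb\Big(\frac{\eps_j}{\CR(z_j,D)}\Big)^{1/8},\qquad
\E[W(\rho_1\mp\rho_2)]=\bb^2(\eps_1\eps_2)^{1/8}\,\cR\,e^{\pm\pi G/2}.
\]
Moreover, $|W(\rho_1\mp\rho_2)|\le\1_{\Enest}$.
\end{lemma}

\begin{proof}
We have $\E[W(f)]=\exp(-\frac\pi4\operatorname{Var}(\Phi,f))$. The function $G_D(x,y)+\frac1{2\pi}\log|x-y|$ is harmonic in each variable, and equals $\frac1{2\pi}\log\CR(x,D)$ on the diagonal. By the mean value property,
\[
\operatorname{Var}(\Phi,\rho_j)=\frac1{2\pi}\Big(\log\frac{\CR(z_j,D)}{\eps_j}+e_\rho\Big),\qquad
\E[(\Phi,\rho_1)(\Phi,\rho_2)]=G,
\]
where $e_\rho=\iint\rho(x)\rho(y)\log|x-y|^{-1}dx\,dy$. The formulas follow with $\bb=e^{-e_\rho/8}$.

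A separating loop contributes the factor $\cos(\pm\pi/2)=0$. So the last claim follows from Lemma~\ref{lem:topo}.
\end{proof}

For circle averages the same computation holds with $e_\rho=0$. Hence the bracket in Theorem~\ref{thm:nest} equals $\cR\,e^{\pi G/2}$.

\section{The two-point function of nested gaskets}\label{sec:nest}

Put $r=|z_1-z_2|/2$ and assume that $\eps_1,\eps_2<r$. Let $N$ be the first $n$ such that $U_n(z_j)\subset\D(z_j,r)$ for both $j$. It is finite by Lemma~\ref{lem:shrink}, and it does not depend on $\eps_1,\eps_2$. Set
\[
V_j=U_N(z_j),\qquad R_j=\CR(z_j,V_j).
\]
Let $\Gamma_j$ be the set of loops produced inside $V_j$ after round $N$. Given $\cF_N$, the families $\Gamma_1$ and $\Gamma_2$ are independent nested CLE$_4$'s in $V_1$ and $V_2$. Call the remaining loops \emph{external}. Since cells are nested or disjoint, the interior of an external loop either contains $V_j$ or is disjoint from it, for each $j$.

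Let $F$ be the event that no external loop surrounds exactly one of $z_1,z_2$. Let $K$ be the number of loops surrounding both. An external loop that surrounds $z_1$ or $z_2$ is produced by round $N$, so $F$ and $K$ are $\cF_N$-measurable. Define
\[
S_k=\E\big[(R_1R_2)^{-1/8};\,F,\ K=k\big],\qquad I=\{B_1\subset V_1,\ B_2\subset V_2\}.
\]
All our limits come from the following statement.

\begin{prop}[Factorisation]\label{prop:fact}
We have $\sum_kS_k<\infty$. Let $Z$ be a random variable depending on $\eps_1,\eps_2$, with $|Z|\le\1_{\Enest}$. Suppose that
\[
Z=\1_F\,m(K)\,Z_1Z_2\quad\text{on }I,
\]
where $m$ is a fixed bounded function and $Z_j$ is a bounded function of $(V_j,\Gamma_j,\eps_j)$. Suppose also that, for some constant $c$, almost surely $\eps_j^{-1/8}\E[Z_j\mid\cF_N]\to c\,R_j^{-1/8}$ as $\eps_j\to0$, for $j=1,2$. Then
\[
\lim_{\max(\eps_1,\eps_2)\to0}(\eps_1\eps_2)^{-1/8}\,\E[Z]=c^2\sum_{k\ge0}m(k)S_k .
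\]
\end{prop}

We first deduce the theorem. Let $E_j$ be the event that no loop of $\Gamma_j$ surrounds $B_j$.

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
We apply the proposition once to the indicators and once to the cosine products.

On $I$, an external loop separates the discs exactly when it surrounds one of $z_1,z_2$ but not the other. A loop of $\Gamma_j$ separates them exactly when it surrounds $B_j$. By Lemma~\ref{lem:topo},
\[
\1_{\Enest}=\1_F\1_{E_1}\1_{E_2}\quad\text{on }I.
\]
Still on $I$, suppose that the gasket of $\Omega$ meets both discs. Then $\Omega$ meets both $V_1$ and $V_2$, so it contains them. No loop of the next generation surrounds both points, because it would surround both discs. So this gasket is a $(K+1)$-th gasket.

Proposition~\ref{prop:fact}, with $Z_j=\1_{E_j}$ and $c=\bc$ from Lemma~\ref{lem:one}, now gives
\begin{equation}\label{eq:limits}
(\eps_1\eps_2)^{-1/8}\,\P(E)\longrightarrow\bc^2\sum_{k\in J}S_k .
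\end{equation}
Here $J$ consists of all $k\ge0$ for $E=\Enest$, of the even $k$ for $E=E^{\rm odd}$, of the odd $k$ for $E=E^{\rm even}$, and of $k=0$ alone for $E=E^{\rm simp}$.

Next take $Z=W(\rho_1\mp\rho_2)$. On $I$, an external loop has weight $1$, $0$ or $\pm1$, according to whether it surrounds neither, one or both of the points. Hence
\[
W(\rho_1\mp\rho_2)=\1_F\,(\pm1)^K\,W_1W_2\quad\text{on }I,
\]
where $W_j$ is the product $W(\rho_j)$ restricted to $\Gamma_j$. By Lemma~\ref{lem:cos} in the domain $V_j$, we have $\E[W_j\mid\cF_N]=\bb(\eps_j/R_j)^{1/8}$ as soon as $B_j\subset V_j$. So the proposition applies with $c=\bb$. But $\E[Z]$ is known exactly from Lemma~\ref{lem:cos}. Comparing the two expressions and cancelling $\bb^2$, we obtain
\[
\sum_{k\ge0}(\pm1)^kS_k=\cR\,e^{\pm\pi G/2}.
\]
Together with \eqref{eq:limits}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fact}]
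Splitting according to the value of $N$ and using H\"older's inequality gives
\[
\E\big[(R_1R_2)^{-1/8}\big]\le\sum_{n\ge0}\P(N\ge n)^{1/3}\prod_{j=1,2}\E\big[\CR(z_j,U_n(z_j))^{-3/8}\big]^{1/3}.
\]
The ratio $\CR(z_j,U_n(z_j))/\CR(z_j,D)$ is a product of $n$ independent copies of $\CR(0,U)$. Since $3/8<1/2$, the moments above are finite and grow only exponentially in $n$, by \eqref{eq:moment}. By Lemma~\ref{lem:shrink}, $\P(N\ge n)$ decays faster than any exponential. So $(R_1R_2)^{-1/8}$ is integrable, and $\sum_kS_k<\infty$.

The set $V_1$ is disjoint from $B_2$, and $V_2$ is disjoint from $B_1$. Hence $\Enest\subset E_1\cap E_2$, whether or not $I$ holds. Conditional independence and the upper bound in Lemma~\ref{lem:one} give
\[
(\eps_1\eps_2)^{-1/8}\,\big|\E[Z\mid\cF_N]\big|\le C^2(R_1R_2)^{-1/8}.
\]
Almost surely, the $\cF_N$-measurable event $I$ holds once $\max(\eps_1,\eps_2)$ is small enough. By conditional independence again,
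\[
(\eps_1\eps_2)^{-1/8}\,\E[Z\mid\cF_N]\longrightarrow c^2\,\1_F\,m(K)\,(R_1R_2)^{-1/8}\quad\text{almost surely}.
\]
Dominated convergence finishes the proof.
\end{proof}

\section{The two-point function of the outermost gasket}\label{sec:simp}

By \eqref{eq:limits}, it remains to compute $S_0$. We show that conditioning $z_1$ to lie on the outermost gasket rescales the conformal radius of the loop around $z_2$ by a deterministic factor, in law.

\begin{prop}\label{prop:cond}
As $\eps\to0$, the conditional law of $\CR(z_2,\ell(z_2))$ given $\{\CR(z_1,\ell(z_1))<\eps\}$ converges weakly to the law of $\CR(z_2,D)\cosh(\pi G)^{-2}e^{-T_\pi}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:simp}]
Let $Z$ be the indicator that $\CR(z_j,\ell(z_j))<\eps_j$ for both $j$. On this event $\ell(z_j)$ meets $B_j$, so $Z\le\1_{\Enest}$.

On $I$, an external loop around $z_j$ surrounds $B_j$, and this forces $Z=0$. Thus $Z=\1_F\1_{\{K=0\}}Z_1Z_2$ on $I$, where $Z_j$ indicates that the outermost loop of $\Gamma_j$ around $z_j$ has conformal radius less than $\eps_j$. By \eqref{eq:ssw} and Proposition~\ref{prop:fact},
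\[
(\eps_1\eps_2)^{-1/8}\,\E[Z]\longrightarrow(4/\pi)^2S_0 .
\]
We may compute this limit by first sending $\eps_1$ to $0$. Proposition~\ref{prop:cond} and \eqref{eq:ssw} give
\[
\lim_{\eps_1\to0}\eps_1^{-1/8}\,\E[Z]=\frac4\pi\CR(z_1,D)^{-1/8}\;\P\big(\CR(z_2,D)e^{-T_\pi}<\eps_2\cosh(\pi G)^2\big).
\]
Letting $\eps_2\to0$, we find $S_0=\cR\cosh(\pi G)^{1/4}$.

For the form with theta functions, use the classical identities \cite[Section 1.4]{Law}
\[
\theta_3(x^{1/2})^2=\theta_3(x)^2+\theta_2(x)^2,\qquad\theta_2(x^{1/2})^2=2\theta_2(x)\theta_3(x).
\]
At $x=q^{1/2}$ they give $\theta_3(q^{1/4})^2/\theta_2(q^{1/4})^2=\frac12(e^{\pi G}+e^{-\pi G})$.
\end{proof}

We now prove Proposition~\ref{prop:cond}. By conformal invariance, take $D=\D$, $z_1=0$ and $z_2=z$.

\subsection{The radial exploration}

We use the symmetric SLE$_4(-2)$ exploration tree of CLE$_4$ \cite{She,WW}, in the form recalled in \cite[Section 4]{ASW}.
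\begin{enumerate}
\item[(R1)] Let $\vartheta/2$ be a standard Brownian motion started at $0$, with filtration $(\cG_t)$. Let $T$ be the exit time of $\vartheta$ from $(-2\pi,2\pi)$. Put $o_t=-\,\mathrm{p.v.}\!\int_0^t\cot(\vartheta_s/2)\,ds$ and $w=o+\vartheta$. These processes are continuous and adapted, and $do=-\cot(\vartheta/2)\,dt$ while $0<|\vartheta|<2\pi$. The branch aimed at $0$ is the radial Loewner chain $g_t:D_t\to\D$ driven by $e^{iw_t}$, with $g_t'(0)=e^t$. We have $D_T=\Int\ell(0)$.
\item[(R2)] The branch aimed at $z$ is a M\"obius image of such a process. Up to a time change, the two branches agree until the time $\tau$ at which $z$ leaves $D_t$. After that they are conditionally independent. For $t<\tau\wedge T$, the Brownian motion of the branch aimed at $z$ runs with the clock $-\log\CR(z,D_t)$. Its value $h_t$ has the sign of $\vartheta_t$, and $|h_t|/\pi$ is the harmonic measure from $g_t(z)$ of the arc $\{e^{is}:s\text{ between }o_t\text{ and }w_t\}$.
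\end{enumerate}

For $t<\tau$, let $\xi_t=\log g_t(z)$, chosen continuously in $t$. Put $a_t=\Re\xi_t<0$ and $\zeta_t=\xi_t-iw_t$. Loewner's equation and the Poisson formula read
\[
d\xi_t=-\coth(\zeta_t/2)\,dt,\qquad h_t=-\frac12\int_{o_t}^{w_t}\Re\coth\frac{\xi_t-is}2\,ds .
\]
The growth theorem applied to $g_t^{-1}$ gives
\begin{equation}\label{eq:growth}
(1-e^{a_t})^2\le e^{-t}/|z|,\qquad t<\tau .
\end{equation}
In particular, $a_t$ increases to $0$ as $t\uparrow\tau$, whether $\tau$ is finite or not.

Fix $\beta>0$, and let $X=\CR(z,\ell(z))^{\beta^2/2}\in[0,1]$. The martingale $X_t=\E[X\mid\cG_t]$ is continuous, because the filtration is Brownian. By (R2) it is constant after $\tau$, and the Laplace transform of the Brownian exit time gives
\begin{equation}\label{eq:X}
X_t=\frac{\cosh(\beta h_t)}{\cosh(\pi\beta)}\,\CR(z,D_t)^{\beta^2/2},\qquad t<\tau\wedge T.
\end{equation}

Let $\Q$ be the law of $\vartheta$ conditioned never to leave $(-2\pi,2\pi)$. Its density on $\cG_t$ is $e^{t/8}\cos(\vartheta_t/4)\1_{\{T>t\}}$. By Girsanov's theorem,
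\[
d\vartheta=2\,d\mathsf B-\tan(\vartheta/4)\,dt,
\]
where $\mathsf B$ is a $\Q$-Brownian motion.

\subsection{A twisted martingale}

We modify \eqref{eq:X} by using the Poisson kernel that changes sign around the origin. For $t<\tau$, set
\[
u_t=-\frac12\int_{o_t}^{w_t}\Re\frac{ds}{\sinh\frac{\xi_t-is}2},\qquad
\widetilde R_t=\frac{\CR(z,D_t)}{\cosh(a_t/2)^2},\qquad
M_t=\frac{\cosh(\beta u_t)}{\cosh(\pi\beta)}\,\widetilde R_t^{\,\beta^2/2}.
\]
The integrand of $u_t$ is that of $h_t$ multiplied by $\cos(y/2)/\cosh(a_t/2)$, where $y=\Im\xi_t-s$. Hence $|u_t|\le|h_t|\le\pi$ and $0<M_t\le1$.

As $a_t\to0$, the Poisson kernel concentrates at $y\in2\pi\Z$, where this factor tends to $\pm1$. An interval of length at most $2\pi-\eta$ comes within $\eta/3$ of at most one such point. So $|h_t|-|u_t|\to0$ uniformly on $\{|\vartheta_t|\le2\pi-\eta\}$. Therefore, for each $\eta>0$,
\begin{equation}\label{eq:close}
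X_t-M_t\to0\quad\text{as }a_t\to0,\text{ uniformly on }\{t<\tau\wedge T,\ |\vartheta_t|\le2\pi-\eta\}.
\end{equation}

\begin{lemma}\label{lem:mart}
Under $\Q$, the process $M$ has a limit at $\tau$, and $(M_{t\wedge\tau})_{t\ge0}$ is a bounded martingale.
\end{lemma}

\begin{proof}
Let $k=1/\sinh(\zeta/2)$ and $\xi'=g_t'(z)/g_t(z)$, so that $\widetilde R=4\tanh(|a|/2)/|\xi'|$. Loewner's equation gives $da=-\frac12|k|^2\sinh(a)\,dt$ and $d\log\xi'=\frac12k^2\,dt$. Thus
\begin{equation}\label{eq:dR}
d\log\widetilde R=-\tfrac12\big(|k|^2+\Re(k^2)\big)\,dt=-(\Re k)^2\,dt .
\end{equation}

Let $L$ be a primitive of $1/(2\sinh(\zeta/2))$ in the left half-plane. Then $u=\Im\big(L(\zeta)-L(\zeta+i\vartheta)\big)$. While $\vartheta\ne0$, the identity $\tan(\vartheta/4)+\cot(\vartheta/2)=1/\sin(\vartheta/2)$ gives
\[
dw=2\,d\mathsf B-\frac{dt}{\sin(\vartheta/2)} .
\]
Since $L''=-\frac12\coth(\zeta/2)L'$, It\^o's formula gives $dL(\zeta)=-\frac i2k\,dw$. The process $\zeta+i\vartheta=\xi-io$ has time derivative
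\[
-\coth(\zeta/2)+i\cot(\vartheta/2)=\frac{ik\,\sinh((\zeta+i\vartheta)/2)}{\sin(\vartheta/2)},
\qquad\text{so}\qquad
dL(\zeta+i\vartheta)=\frac{ik\,dt}{2\sin(\vartheta/2)} .
\]
On subtracting, the drifts cancel and $du=-(\Re k)\,d\mathsf B$. By \eqref{eq:dR}, $M$ has no drift while $\vartheta\neq0$.

It remains to treat the zeros of $\vartheta$. Fix a small $\delta>0$ and stop when $a$ reaches $-\delta$. This time is bounded by \eqref{eq:growth}. Before it, $k$ is bounded and $u=O(|\vartheta|)$. Let $\chi$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Define $M^\eta$ like $M$, with $\cosh(\beta u)$ replaced by
\[
1+\chi(\vartheta/\eta)\big(\cosh(\beta u)-1\big).
\]
It\^o's formula applies to $M^\eta$, because $u$ enters only when $|\vartheta|\ge\eta$. The drift vanishes when $|\vartheta|\ge2\eta$. Elsewhere it is bounded uniformly in $\eta$, because $\cosh(\beta u)-1=O(\eta^2)$ and $\sinh(\beta u)=O(\eta)$ there. As $\eta\to0$, the time spent in $\{|\vartheta|<2\eta\}$ tends to $0$, and $M^\eta\to M$ boundedly. So the stopped process $M$ is a martingale. Since $0<M\le1$, we can now let $\delta\to0$.
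\end{proof}

\subsection{Proof of Proposition~\ref{prop:cond}}

Let $M_\infty$ be the limit of $M_{t\wedge\tau}$ under $\Q$. Since $u_0=0$ and $a_0=-2\pi G$,
\[
\E_\Q[M_\infty]=M_0=\E\Big[\big(\CR(z,\D)\cosh(\pi G)^{-2}e^{-T_\pi}\big)^{\beta^2/2}\Big].
\]

Put $J_t=1/\cos(\vartheta_t/4)$. We use two consequences of the Fourier expansion of the heat kernel on an interval. First, for $t\ge1$ the $\Q$-density of $\vartheta_t$ is at most a constant times $\cos(\vartheta/4)^2$. So $(J_t)_{t\ge1}$ is bounded in $L^2(\Q)$, and $\vartheta_t$ is tight in $(-2\pi,2\pi)$. Second, for each fixed $s$,
\[
\E_\Q[J_t\mid\cG_s]=\frac{e^{(t-s)/8}\,\P(T>t\mid\cG_s)}{\cos(\vartheta_s/4)}\longrightarrow\frac4\pi\qquad\text{as }t\to\infty .
\]
Hence $J_t\to4/\pi$ weakly in $L^2(\Q)$.

Next, $X_t\to M_\infty$ strongly in $L^2(\Q)$. Indeed, on $\{\tau\le t\}$ we have $|\vartheta_\tau|<2\pi$, so \eqref{eq:close} gives $X_t=X_\tau=M_\tau$. On $\{\tau>t\}$, the difference $X_t-M_t$ tends to $0$ in $\Q$-probability, by \eqref{eq:growth}, \eqref{eq:close} and tightness. All these variables are bounded by $1$.

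Combining the weak and the strong convergence, we obtain
\[
e^{t/8}\,\E[X;\,T>t]=\E_\Q[X_tJ_t]\longrightarrow\frac4\pi M_0 .
\]
Also $e^{t/8}\P(T>t)\to4/\pi$, so $\E[X\mid T>t]\to M_0$. By (R1), $\{T>t\}$ is the event $\{\CR(0,\ell(0))<e^{-t}\}$. As $\beta>0$ is arbitrary, all conditional moments of $\CR(z,\ell(z))$ converge to those of the stated law. These variables take values in $[0,1]$, so the laws converge. \qed

\end{document}
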